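\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\sm}{\setminus}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\df}{def}

\title{Initial Forms of $A$-Discriminants and Non-splitting Flags}
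\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We factor every initial form of the $A$-discriminant, and in particular its restriction to every coordinate hyperplane, into discriminants of subconfigurations. The exponents are sums of positive integers indexed by non-splitting flags in the Gale dual. This extends the specialization theorem of Curran and Cattani to an identity and gives a necessary and sufficient condition for each factor to occur. We show that deciding this condition is NP-complete. The identity comes from a formula for the limits of the conormal variety, which also holds for dual defect varieties and computes all polar degrees without subtraction.
\end{abstract}

\section{Introduction}

This paper describes what becomes of the $A$-discriminant when some of its variables are set to zero and, more generally, when it is replaced by an initial form. A homogeneous configuration $A=\{a_1,\dots,a_n\}\subset\Z^d$ defines a toric variety $X_A\subset\CP^{n-1}$. The discriminant $D_A(x_1,\dots,x_n)$ of \citet{gkz} is the equation of the dual variety $X_A^*$ when the latter is a hypersurface. Otherwise $A$ is said to be dual defect, and $D_A=1$. Restrictions of $D_A$ are a basic tool in the study of rational hypergeometric functions \citep{rhf}.

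Let $B=\{b_1,\dots,b_n\}\subset\Z^m$ be a Gale dual of $A$. For $F\subset B$ we write $\sigma(F)$ for the sum of the vectors in $F$, and $A\sm F$ for the configuration $\{a_i: b_i\notin F\}$. The specialization theorem of \citet[Theorem~15]{cc} concerns the set $F$ of all vectors of $B$ on a line. It states that if $b_j$ is a positive multiple of $\sigma(F)$, then $D_{A\sm F}$ divides $D_A|_{x_j=0}$. It does not give the multiplicity of this factor or the remaining factors, and it does not apply to every $j$.

We remove these three limitations. Let $w\in\Z^n$ be any weight and put $\beta=\sum w_ib_i$. Theorem~\ref{th:factor} states that
\begin{equation}\label{eq:main}
\ini_w(D_A)\ =\ C\,\prod_{F\subsetneq B} D_{A\sm F}^{\;\mu_F(\beta)},
\end{equation}
where the discriminant of a single point $a_i$ is $x_i$. The exponent $\mu_F(\beta)$ is a sum of lattice indices attached to flags of flats $F_1\subset\dots\subset F_k=F$, $k=\operatorname{rank}F$, which are non-splitting in the sense of Curran and Cattani. No cancellation can occur in this sum. Hence a nontrivial discriminant $D_{A\sm F}$ divides $\ini_w(D_A)$ if and only if, for one of these flags,
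\begin{equation}\label{eq:criterion}
\beta\ \in\ \R_{\geq0}\,\sigma(F_1)+\dots+\R_{\geq 0}\,\sigma(F_{k-1})+\R_{>0}\,\sigma(F_k).
\end{equation}
The restriction $D_A|_{x_j=0}$ is the case $\beta=b_j$ (Theorem~\ref{th:restriction}). The theorem of Curran and Cattani is the sufficiency of (\ref{eq:criterion}) in that case for $k=1$. The integer $C$ is determined, up to sign, in Proposition~\ref{prop:constant}.

The existence of some factorization of the shape (\ref{eq:main}) is known. It follows from the prime factorization and the coefficient restrictions of the principal $A$-determinant \citep[Chapter~10, \S1]{gkz}, and \citet{esterov} expressed the leading coefficients of discriminants by means of Euler obstructions. For subconfigurations on the boundary of the convex hull of $A$, this approach gives the exponent as a signed sum of volumes, which does not show whether the factor is present. Positive formulas were obtained by \citet{codimtwo} for $m=2$, and by \citet{dfs} for generic $w$, when $\ini_w(D_A)$ is a monomial. The weights of the tropical discriminant account in the same way for the edges of the Newton polytope \citep{dfs,st}. What is new here is a positive formula, and with it the criterion (\ref{eq:criterion}), for faces of every dimension. This generality is needed for restrictions, whose weights are far from generic.

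One may ask whether (\ref{eq:criterion}) can be replaced by a test as simple as the one for $k=1$. Theorem~\ref{th:np} shows that it cannot, unless ${\rm P}={\rm NP}$. It is NP-complete to decide whether even the quadratic discriminant $x_2^2-4x_1x_3$ divides $D_A|_{x_j=0}$.

We deduce (\ref{eq:main}) from Theorem~\ref{th:conormal}, which computes the limit of the conormal variety of $X_A$ under any one-parameter subgroup of the diagonal torus. For general projective varieties, \citet{bb} describe such limits through Whitney stratifications, Euler obstructions and Milnor fibers. In the toric case we show that the multiplicities are the numbers $\mu_F(\beta)$. This statement keeps its content when $D_A=1$. Dual defect configurations have been characterized by \citet{dfs}, \citet{cc} and \citet{fi}; see \citet{cd} and \citet{selyanin} for the comparison of these criteria. In \S\ref{sec:defect} we obtain the restriction theorem for their dual varieties. We also refine the flag criterion of Curran and Cattani to a formula for all the polar degrees of $X_A$.

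\section{Preliminaries}

Throughout, $A$ is a $d\times n$ integer matrix whose columns generate $\Z^d$. We assume that $A$ is homogeneous, that is, $(1,\dots,1)$ lies in its row span, and that $A$ is not a pyramid. Let $m=n-d$ and let $\LL_A\subset\Z^n$ be the kernel of $A$. A Gale dual is a configuration $B=\{b_1,\dots,b_n\}\subset\Z^m$ such that $\zeta\mapsto(\spn{b_i,\zeta})_i$ is an isomorphism $\Z^m\to\LL_A$. The $b_i$ are non-zero, generate $\Z^m$, and add up to zero. We write
$$\pi\colon\R^n\to\R^m,\qquad \pi(w)=\sum_i w_ib_i .$$

We identify a subset $F\subset B$ with its set of indices, and $I$ always denotes the complementary set of indices. Let $\spn F\subset\Q^m$ be the span of $F$ and $N_F=\spn F\cap\Z^m$. The vectors of $\LL_A$ supported on $I$ correspond to the $\zeta$ orthogonal to $F$. If $K$ is a field of characteristic zero and $z\in K^F$, then
\begin{equation}\label{eq:gale}
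\sum_{i\in F}z_ia_i\in\sum_{i\in I}Ka_i
\quad\Longleftrightarrow\quad
z=(\zeta(b_i))_{i\in F}\ \text{ for a $\Q$-linear map }\zeta\colon\spn F\to K,
\end{equation}
since both sides say that $z$ extends to a vector in the kernel of $A$.

For $\lambda\in K^*$ and $b\in\Z^m$, let $\lambda^b\in(K^*)^m$ be the point whose coordinates are $\lambda$ raised to the entries of $b$. The points $\lambda^b$ with $b\in N_F$ generate a subtorus $T_F$ of dimension $\operatorname{rank}F$. When $K$ is algebraically closed, a point $y\in(K^*)^I$ has the form $(s^{a_i})_{i\in I}$, with $s\in(K^*)^d$, if and only if $y^v=1$ for all $v\in\LL_A$ supported on $I$. For $F=\emptyset$ this condition reads $\prod_i y_i^{b_i}=1$, and $s$ is then unique.

For $F\subset B$, let $W_F\subset\C^n_y\times\C^n_x$ be the closure of
$$W_F^\circ=\Big\{(y,x)\ :\ (y_i)_{i\in I}=(s^{a_i})_{i\in I}\text{ for some }s,\quad y_i=0\text{ for }i\in F,\quad \sum_{i\in I}x_iy_ia_i=0\Big\}.$$
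This set is a vector bundle over a torus, and it is irreducible of dimension $n$. Suppose $F\neq B$, and regard $X_{A\sm F}$ as a subvariety of $\CP^{n-1}$ lying in a coordinate subspace. Then $W_F$ is the cone over the {\em conormal variety}
$$\Con(A\sm F)\subset\CP^{n-1}\times(\CP^{n-1})^*,$$
the closure of the set of pairs formed by a smooth point of $X_{A\sm F}$ and a hyperplane tangent there. It has dimension $n-2$, and its image under the second projection $q$ is $X^*_{A\sm F}$. The {\em defect} is $\df(A\sm F)=n-2-\dim X^*_{A\sm F}$.

By biduality \citep[Chapter~1, \S1]{gkz}, the generic fiber of $q\colon\Con(A\sm F)\to X^*_{A\sm F}$ is a linear space of dimension $\df(A\sm F)$. If the defect is zero, $D_{A\sm F}$ is the equation of $X^*_{A\sm F}$, with coprime integer coefficients. Otherwise $D_{A\sm F}=1$. Again by biduality, a nontrivial $D_{A\sm F}$ involves exactly the variables $x_i$, $i\in I$. So the nontrivial $D_{A\sm F}$ are pairwise distinct irreducible polynomials.

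Finally, we fix our conventions for limits. Given $w\in\Z^n$, let $t\in\C^*$ act by $y_i\mapsto t^{w_i}y_i$ and $x_i\mapsto t^{-w_i}x_i$. For an irreducible subvariety $Z$ of one of the spaces above, the {\em family} of $Z$ is the closure $\ZZ$ of $\{(t\cdot z,t):z\in Z,\ t\in\C^*\}$, where the last coordinate now ranges over $\C$. We denote by $\ini_w(Z)$ the cycle of the divisor $\{t=0\}$ on $\ZZ$. It has pure dimension $\dim Z$. If $Z$ is a hypersurface $\{D(x)=0\}$, then $\ini_w(Z)$ is the divisor of $\ini_w(D)$, the sum of the terms of $D$ of least $w$-weight.

\section{Non-splitting Flags and the Horn Map}

In this section we define the exponents in (\ref{eq:main}) and show that they count the small solutions of a system of equations.

Let $F\subset B$ have rank $k$. A {\em flat} of $F$ is the intersection of $F$ with a linear subspace. We do not require $F$ itself to be a flat of $B$. A {\em complete flag} $\FF$ of $F$ is a chain of flats
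$$\emptyset=F_0\subset F_1\subset\dots\subset F_k=F,\qquad\operatorname{rank}F_\ell=\ell .$$
Following \citet{cc}, we call it {\em non-splitting} if $\sigma(F_\ell)\notin\spn{F_{\ell-1}}$ for $\ell=1,\dots,k$. Equivalently, $\sigma(F_1),\dots,\sigma(F_k)$ is a basis of $\spn F$. In that case $\ind(\FF)$ denotes the index in $N_F$ of the lattice generated by this basis, and $\beta_1,\dots,\beta_k$ denote the coordinates in this basis of a vector $\beta\in\spn F$. We say that $\FF$ {\em covers} $\beta$ if (\ref{eq:criterion}) holds, that is,
$$\beta_1,\dots,\beta_{k-1}\geq0\quad\text{and}\quad\beta_k>0 .$$
A vector $u\in\spn F$ is {\em generic} if it lies in no proper subspace of $\spn F$ spanned by vectors $\sigma(G)$, $G\subset F$.

\begin{defn}\label{def:mu}
Let $F\neq\emptyset$, let $\beta\in N_F$, and let $u\in\spn F$ be generic. We set
$$\mu_F(\beta)\ =\ \sum_{\FF}\ind(\FF),$$
where $\FF$ runs over the non-splitting complete flags of $F$ which cover $\beta$ and satisfy $u_\ell>0$ whenever $\beta_\ell=0$. We also set $\mu_\emptyset(0)=1$, and $\mu_F(\beta)=0$ whenever $\beta\in\Z^m\sm N_F$.
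\end{defn}

The vector $u$ serves only to break ties. Theorem~\ref{th:conormal} will be proved for every choice of $u$, and it then follows that $\mu_F(\beta)$ does not depend on that choice.

Fix an algebraically closed field $\Omega_0$ of infinite transcendence degree over $\C$. Let $\Omega$ be the field of Puiseux series in $\eta$ over $\Omega_0$, and from now on let $K$ be the field of Puiseux series in $t$ over $\Omega$. Both are algebraically closed. We write $\ord f$ for the order in $t$ of $f\in K^*$, and put
$$\nu(f)=\big(\ord f,\ \text{order in $\eta$ of the leading coefficient of $f$}\big)\in\Q^2 .$$
With $\Q^2$ ordered lexicographically, $\nu$ is a valuation with residue field $\Omega_0$. Its valuation ring is Henselian because $K$ is algebraically closed.

The {\em Horn map} of $F$ is
$$\psi_F(\zeta)=\prod_{i\in F}\zeta(b_i)^{b_i}\ \in\ T_F .$$
It is defined on the linear maps $\zeta\colon\spn F\to K$ that vanish on no vector of $F$. For generic $\beta$, counting its fibers by flags is an idea of \citet{sv}, and is an instance of the multiplicity formula of \citet{st}. The second component of $\nu$ allows us to treat every $\beta$.

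\begin{lem}\label{lem:count}
Let $F\neq\emptyset$ and $\beta\in N_F$. Let $\theta\in T_F(\Omega)$ be a point whose vector $u\in\spn F$ of orders in $\eta$ is generic. Then $\mu_F(\beta)$, computed with $u$, is the number of solutions $\zeta$ of
\begin{equation}\label{eq:horn}
\psi_F(\zeta)=t^\beta\theta,\qquad \ord\zeta(b_i)>0\ \text{ for all }i\in F .
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta$ be a solution, and let $\rho_1>\dots>\rho_r$ be the distinct values of $\nu(\zeta(b_i))$, $i\in F$. As $\nu$ is trivial on $\Q$, the sets $F_\ell=\{b_i\in F:\nu(\zeta(b_i))\geq\rho_\ell\}$ form a strictly increasing chain of non-empty flats of $F$. Hence $r\leq k$. Put $\tau_\ell=\rho_\ell-\rho_{\ell+1}>0$ for $\ell<r$, and $\tau_r=\rho_r$. Applying $\nu$ to (\ref{eq:horn}) gives
\begin{equation}\label{eq:val}
(\beta,u)=\sum_{\ell=1}^r\tau_\ell\,\sigma(F_\ell).
\end{equation}
Since $u$ is generic, the $\sigma(F_\ell)$ span $\spn F$. Thus $r=k$, the $F_\ell$ form a non-splitting complete flag, and $\tau_\ell=(\beta_\ell,u_\ell)$. The least of the orders $\ord\zeta(b_i)$ is $\beta_k$. So the flag satisfies $(\beta_\ell,u_\ell)>0$ for $\ell<k$ and $\beta_k>0$. These are exactly the conditions in Definition~\ref{def:mu}.

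Conversely, fix a flag $\FF$ satisfying these conditions. Put $\tau_\ell=(\beta_\ell,u_\ell)$ and $\rho_\ell=\tau_\ell+\dots+\tau_k$. The first component of each $\rho_\ell$ is positive. It remains to show that $\psi_F(\zeta)=t^\beta\theta$ has exactly $\ind(\FF)$ solutions with
\begin{equation}\label{eq:levels}
\nu(\zeta(b_i))=\rho_\ell\quad\text{for all $\ell$ and all } b_i\in F_\ell\sm F_{\ell-1}.
\end{equation}
Choose $b^{(\ell)}\in F_\ell\sm F_{\ell-1}$ and $\varpi_\ell\in K^*$ with $\nu(\varpi_\ell)=\rho_\ell$, and introduce coordinates $\xi_1,\dots,\xi_k$ by $\zeta(b^{(\ell)})=\varpi_\ell\xi_\ell$. A vector $b_i\in F_\ell\sm F_{\ell-1}$ is a rational combination of $b^{(1)},\dots,b^{(\ell)}$ whose last coefficient $\lambda_i$ is non-zero. Since $\rho_1>\dots>\rho_k$, we have $\zeta(b_i)=\varpi_\ell L_i(\xi)$, where the linear form $L_i$ has coefficients in the valuation ring and reduces to $\lambda_i\xi_\ell$. So (\ref{eq:levels}) says that all the $\xi_\ell$ are units. With $d_\ell=\sigma(F_\ell)-\sigma(F_{\ell-1})$, the equation becomes
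$$\prod_{i\in F}L_i(\xi)^{b_i}\ =\ t^\beta\theta\prod_{\ell}\varpi_\ell^{-d_\ell}.$$
In a basis of $N_F$ this is a system of $k$ equations, whose right-hand sides are units by (\ref{eq:val}). Its reduction prescribes the value of $\prod_\ell\xi_\ell^{d_\ell}$ in $T_F(\Omega_0)$. The $d_\ell$ generate a sublattice of $N_F$ of index $\ind(\FF)$. Hence the reduced system has $\ind(\FF)$ solutions in $(\Omega_0^*)^k$, all with non-zero Jacobian. By Hensel's lemma each of them lifts uniquely.
\end{proof}

\section{Degeneration of the Conormal Variety}

We now prove the geometric statement from which our other results follow. No assumption is made on the defect of $A$.

\begin{thm}\label{th:conormal}
Let $w\in\Z^n$ and $\beta=\pi(w)$. Then
$$\ini_w(\Con(A))\ =\ \sum_{F\subsetneq B}\mu_F(\beta)\,[\Con(A\sm F)] .$$
\end{thm}

Passing to cones does not change multiplicities, so we work with the family $\WW\subset\C^{2n}\times\C$ of $W_\emptyset$. It is irreducible of dimension $n+1$. Its dense open subset $\WW^\circ$, where $t\,y_1\cdots y_n\neq0$, is defined by
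\begin{equation}\label{eq:family}
\prod_{i=1}^n y_i^{b_i}=t^\beta,\qquad\sum_{i=1}^nx_iy_ia_i=0 .
\end{equation}
The proof uses two lemmas. The first locates the components of the limit, and the second computes their multiplicities.

\begin{lem}\label{lem:support}
Every component of $\ini_w(W_\emptyset)$ is of the form $W_F$ with $\beta\in\spn F$.
\end{lem}

\begin{proof}
Let $(y,x,0)\in\WW$, let $I$ be the support of $y$, and let $F$ be its complement. If $v\in\LL_A$ is supported on $I$, then $y^v=t^{\spn{w,v}}$ as rational functions on $\WW$. The left side is a unit at our point, while $t$ vanishes there. Hence $\spn{w,v}=0$ and $y^v=1$. The first equality, for all such $v$, says that $\beta\in\spn F$. The second, together with the equation $\sum x_iy_ia_i=0$, which holds on all of $\WW$, says that $(y,x)\in W_F^\circ$. The lemma follows, because the limit has pure dimension $n$ and each $W_F$ is irreducible of dimension $n$.
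\end{proof}

\begin{lem}\label{lem:slice}
Suppose $\beta\in\spn F$, and let $c_i\in\Omega$, $i\in F$, be algebraically independent over $\C$. The multiplicity of $W_F$ in $\ini_w(W_\emptyset)$ equals the number of $y\in(K^*)^F$ such that
\begin{equation}\label{eq:slice}
\ord y_i>0\ \text{ for all }i\in F,\qquad\prod_{i\in F}y_i^{b_i}=t^\beta,\qquad\sum_{i\in F}c_iy_ia_i\in\sum_{i\in I}Ka_i .
\end{equation}
\end{lem}

\begin{proof}
We cut $\WW$ with a linear space through a generic point of $W_F$. Choose $I_0\subset I$ so that the $a_i$, $i\in I_0$, are a basis of the span of $A\sm F$. Let $P\colon\C^{2n}\to\C^n$ be the projection onto the coordinates $y_i$, $i\in I_0$, and $x_i$, $i\notin I_0$. Choose $c_i\in\Omega$ for $i\in I\sm I_0$, and $s\in(\Omega^*)^d$, so that all the $c_i$ and the coordinates of $s$ are algebraically independent over $\C$. There is a unique point $z^0=(y^0,x^0)\in W_F^\circ(\Omega)$ with
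$$y_i^0=1\quad(i\in I),\qquad x_i^0=c_i\quad(i\notin I_0).$$
Let $z$ be its image under the automorphism
\begin{equation}\label{eq:auto}
(y_i,x_i)\mapsto(s^{a_i}y_i,\ s^{-a_i}x_i),
\end{equation}
which preserves $W_F$ and $\WW$. The $n$ coordinates of $P(z)$ are algebraically independent. Hence $z$ is a generic point of $W_F$, and $\C(W_F)$ is a finite extension of the function field $E$ of the target of $P$.

We claim that the multiplicity of $W_F$ is the number of $(y,x)\in K^{2n}$ such that $(y,x,t)\in\WW(K)$, $P(y,x)=P(z)$, and $(y,x)$ tends to $z$ as $t\to0$. If $W_F\times\{0\}\not\subset\WW$, both numbers are zero. Otherwise the multiplicity is the length of $R/tR$, where $R\supset E$ is the local ring of $\WW$ along $W_F\times\{0\}$. The fiber of $P|_{\WW}$ over $P(z)$ is a geometric generic fiber, so it is a reduced curve over $\Omega$. Its local ring $R'$ at $(z,0)$ is a localization of $R\otimes_E\Omega$, and is therefore flat over $R$. The maximal ideal of $R$ generates that of $R'$, because $\C(W_F)\otimes_E\Omega$ is a product of fields. Thus $R/tR$ and $R'/tR'$ have the same length. The latter is the sum of the orders of $t$ on the branches of the curve at $(z,0)$ \citep[\S1.2]{fulton}. A branch on which $t$ has order $e$ has exactly $e$ parametrizations by Puiseux series in $t$. This proves the claim.

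At each of these $K$-points, $t$ and the coordinates of $P$ are algebraically independent. So the point is generic in $\WW$ and lies in $\WW^\circ$. After undoing (\ref{eq:auto}), we are counting the solutions $(y,x)\in(K^*)^n\times K^n$ of (\ref{eq:family}) which tend to $z^0$ and satisfy $y_i=1$ for $i\in I_0$ and $x_i=c_i$ for $i\notin I_0$.

Consider such a solution and let $i\in I\sm I_0$. There is a $v\in\LL_A$ supported on $I_0\cup\{i\}$ with $v_i\neq0$. As $\beta\in\spn F$, we get $y_i^{v_i}=y^v=t^{\spn{w,v}}=1$. Since $y_i$ tends to $1$, it equals $1$. Therefore $(y_i)_{i\in F}$ satisfies (\ref{eq:slice}). Conversely, take a solution of (\ref{eq:slice}), and set $y_i=1$ for $i\in I$ and $x_i=c_i$ for $i\notin I_0$. By the last condition in (\ref{eq:slice}), the equation $\sum x_iy_ia_i=0$ has a unique solution in the $x_i$, $i\in I_0$. These tend to $x_i^0$, because the $y_i$, $i\in F$, tend to zero.
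\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conormal}]
By Lemma~\ref{lem:support} we need only consider sets $F$ with $\beta\in\spn F$. If $F=\emptyset$, then $\beta=0$ and Lemma~\ref{lem:slice} gives multiplicity one. Otherwise, write a given generic vector as $u=\sum_{i\in F}r_ib_i$ with $r_i\in\Q$. Apply Lemma~\ref{lem:slice} with $c_i=\gamma_i\eta^{r_i}$, where the $\gamma_i\in\Omega_0$ are algebraically independent over $\C$. By (\ref{eq:gale}), the substitution $c_iy_i=\zeta(b_i)$ turns (\ref{eq:slice}) into (\ref{eq:horn}), with $\theta=\prod_{i\in F}c_i^{b_i}$. The vector of orders in $\eta$ of $\theta$ is $u$. By Lemma~\ref{lem:count} there are $\mu_F(\beta)$ solutions.
\end{proof}

The multiplicities can also be read on the $A$ side.

\begin{cor}\label{cor:critical}
Let $F\subsetneq B$, suppose that $w_i=0$ for $i\in I$, and let $c_i\in\Omega$, $i\in F$, be algebraically independent over $\C$. Then $\mu_F(\pi(w))$ is the number of critical points of
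$$g(s)=\sum_{i\in F}c_i\,t^{w_i}s^{a_i}\qquad\text{on}\qquad S=\{s\in(K^*)^d: s^{a_i}=1\text{ for }i\in I\}$$
at which every term of $g$ has positive order.
\end{cor}

\begin{proof}
The formula $y_i=t^{w_i}s^{a_i}$ is a bijection from $S$ to the solutions of the middle equation in (\ref{eq:slice}). The last condition in (\ref{eq:slice}) says that $dg$ vanishes on the tangent space of $S$.
\end{proof}

We end the section by projecting to the dual space.

\begin{thm}\label{th:dual}
Let $w\in\Z^n$ and $\beta=\pi(w)$. If $F\subsetneq B$ and $\mu_F(\beta)>0$, then $\df(A\sm F)\geq\df(A)$. Moreover,
$$\ini_w(X_A^*)\ =\sum_{\df(A\sm F)=\df(A)}\mu_F(\beta)\,[X^*_{A\sm F}] .$$
\end{thm}

\begin{proof}
Let $e=\df(A)$, and let $\ZZ$ and $\YY$ be the families of $\Con(A)$ and $X_A^*$. The projection $q\colon\ZZ\to\YY$ is proper and surjective. The fiber $\YY_0$ over $t=0$ has pure dimension $n-2-e$. By Theorem~\ref{th:conormal} it contains $X^*_{A\sm F}$ whenever $\mu_F(\beta)>0$. This gives the inequality.

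Let $h$ be the hyperplane class of $\CP^{n-1}$. As the generic fiber of $q$ is a linear space of dimension $e$, we have $q_*(h^e\cap[\ZZ])=[\YY]$. Intersection with the divisor $\{t=0\}$ commutes with $h$ and with $q_*$ \citep[\S\S2.3--2.6]{fulton}. Hence
$$\ini_w(X_A^*)=\sum_F\mu_F(\beta)\;q_*\big(h^e\cap[\Con(A\sm F)]\big)$$
in the top Chow group of $\YY_0$, which is free on the components of $\YY_0$. The push-forward on the right is $[X^*_{A\sm F}]$ if $\df(A\sm F)=e$. It vanishes for reasons of dimension if $\df(A\sm F)>e$.
\end{proof}

\section{Initial Forms and Restrictions of the $A$-discriminant}

We can now prove our main result on discriminants.

\begin{thm}\label{th:factor}
Let $w\in\Z^n$ and $\beta=\pi(w)$. There is a non-zero integer $C$ such that
$$\ini_w(D_A)\ =\ C\prod_{F\subsetneq B}D_{A\sm F}^{\;\mu_F(\beta)} .$$
If $F\neq\emptyset$ and $D_{A\sm F}\neq1$, then $D_{A\sm F}$ has multiplicity exactly $\mu_F(\beta)$ in $\ini_w(D_A)$. It divides $\ini_w(D_A)$ if and only if some non-splitting complete flag of $F$ covers $\beta$.
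\end{thm}

\begin{proof}
If $\df(A)>0$, then $D_A=1$, and every factor on the right is $1$ by the inequality in Theorem~\ref{th:dual}. If $\df(A)=0$, that theorem says that $\ini_w(D_A)$ and the product have the same divisor. The product is primitive, so $C\in\Z$ by Gauss's lemma. The multiplicities are exact because the nontrivial $D_{A\sm F}$ are distinct irreducible polynomials.

If $\mu_F(\beta)>0$, some flag covers $\beta$ by definition. Conversely, if $\FF$ covers $\beta$, choose a generic $u$ whose coordinates with respect to $\FF$ are all positive. Then $\FF$ contributes to $\mu_F(\beta)$.
\end{proof}

If $F$ is not a flat of $B$, then $A\sm F$ is a pyramid or a point. So the product need only be taken over the flats of $B$ and over the sets $B\sm\{b_i\}$, which give the monomial factor. For generic $w$ only the latter remain, and we recover the extreme monomials of \citet[Theorem~1.2]{dfs}. Restrictions are obtained as follows.

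\begin{thm}\label{th:restriction}
For every index $j$ there is a non-zero integer $C$ such that
$$D_A|_{x_j=0}\ =\ C\prod_{F\subsetneq B}D_{A\sm F}^{\;\mu_F(b_j)} .$$
More generally, let $J\subset B$. The restriction of $D_A$ to $\{x_j=0,\ j\in J\}$ is non-zero if and only if $J$ is contained in every $F$ with $D_{A\sm F}\neq1$ and $\mu_F(\sigma(J))>0$. In that case it is given by the same formula, with $\sigma(J)$ in place of $b_j$.
\end{thm}

\begin{proof}
Let $w$ be the indicator vector of $J$, so that $\pi(w)=\sigma(J)$. The restriction is the sum of the terms of weight zero, and all other terms have positive weight. So it is non-zero exactly when $\ini_w(D_A)$ involves no $x_j$ with $j\in J$, and it then equals $\ini_w(D_A)$. Now apply Theorem~\ref{th:factor}. When $J$ has one element the restriction is non-zero, since $D_A$ is not divisible by a variable.
\end{proof}

In rank one there is a single complete flag. We obtain the theorem of Curran and Cattani together with its converse and the exact exponent.

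\begin{cor}\label{cor:line}
Let $F$ be a flat of $B$ of rank one with $D_{A\sm F}\neq1$. Then $D_{A\sm F}$ divides $D_A|_{x_j=0}$ if and only if $b_j$ is a positive multiple of $\sigma(F)$. Its multiplicity is then the greatest common divisor of the entries of $\sigma(F)$.
\end{cor}

The direction $\sigma(F)$ keeps a special role in every rank.

\begin{cor}\label{cor:some}
Let $\emptyset\neq F\subsetneq B$. Then $\mu_F(\beta)\leq\mu_F(\sigma(F))$ for all $\beta$. If $D_{A\sm F}\neq1$, the following are equivalent:
\begin{enumerate}
\item $D_{A\sm F}$ divides some initial form of $D_A$;
\item $D_{A\sm F}$ divides the part of $D_A$ of least total degree in the variables $x_i$, $i\in F$;
\item $F$ has a non-splitting complete flag.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $\beta\in N_F$. Take $\theta$ as in the proof of Theorem~\ref{th:conormal}. Both $\theta$ and $t^\beta\theta$ are generic points of $T_F$ over $\C$. So each has $\deg\psi_F$ preimages under $\psi_F$, where the degree is zero if $\psi_F$ is not dominant. By Lemma~\ref{lem:count}, $\mu_F(\beta)\leq\deg\psi_F$. The preimages $\zeta$ of $\theta$ are defined over $\Omega$, and $\psi_F(t\zeta)=t^{\sigma(F)}\theta$. Each $t\zeta$ therefore solves (\ref{eq:horn}) for $\beta=\sigma(F)$, and $\mu_F(\sigma(F))=\deg\psi_F$. The equivalences follow from Theorem~\ref{th:factor}, since every non-splitting complete flag of $F$ covers $\sigma(F)$.
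\end{proof}

By Corollary~\ref{cor:critical}, the maximal exponent $\mu_F(\sigma(F))$ counts all the critical points of a generic Laurent polynomial. Up to a lattice index, it is an $e$-Newton number in the terminology of \citet{newton}.

\medskip
\noindent{\bf Example.} We return to the configuration of \citet[\S3]{cc}:
$$b_1,\dots,b_7\ =\ (0,1),\ (-3,1),\ (2,-3),\ (-1,1),\ (1,0),\ (3,0),\ (-2,0).$$
Let $\beta=b_5$. The flat $\{b_5,b_6,b_7\}$ has sum $(2,0)$, so it contributes the square of $x_3^3+27x_1x_2x_4$. For the monomial factor take $F=B\sm\{b_i\}$, so that $\sigma(F)=-b_i$. For $i=2$ the flags covering $\beta$ begin with $b_1$ or $b_4$, and have indices $3$ and $2$. For $i=4$ there is one, which begins with $b_1$ and has index $1$. For $i=7$ ties must be broken. If $u$ is above the horizontal axis it selects $b_1,b_2,b_4$, each with index $2$. If $u$ is below, it selects $b_3$, with index $6$. No other $i$ contributes. Thus
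$$D_A|_{x_5=0}=C\,x_2^5\,x_4\,x_7^6\,(x_3^3+27x_1x_2x_4)^2,$$
in agreement with the terms free of $x_5$ in the polynomial computed there.

\medskip
\noindent{\bf Example.} Let $A$ be the homogenized support of $x_1+x_2s+x_3s^2+x_4r+x_5r^2+x_6r^3$. Then
$$b_1,\dots,b_6\ =\ (1,1,2),\ (-2,0,0),\ (1,0,0),\ (0,-2,-3),\ (0,1,0),\ (0,0,1).$$
Put $\Delta=4x_1x_3-x_2^2$. Eliminating $s$ and using the discriminant of a cubic, we find
$$D_A=16x_3^2x_4^2(x_5^2-4x_4x_6)+8x_3x_5\Delta\,(9x_4x_6-2x_5^2)-27x_6^2\Delta^2 .$$
Hence $D_A|_{x_4=0}=-\Delta\,(16x_3x_5^3+27x_6^2\Delta)$. The second factor is the one given by Corollary~\ref{cor:line}. The factor $\Delta$ comes from the rank-two flat $F=\{b_4,b_5,b_6\}$. Exactly one of its three flags covers $b_4$, namely $\{b_6\}\subset F$. Indeed $b_4=b_6+2\sigma(F)$, and this flag has index $1$.

\medskip

We next determine the constant $C$, using standard tools of tropical geometry. Let $p$ be a prime and let $\val_p$ be the $p$-adic valuation on $\overline{\Q}_p$. Let $\mathcal T_p\subset\R^n$ be the closure of the set of vectors $(\val_p x_i)_i$, where $x\in(\overline\Q_p^{\,*})^n$ and $Ax=0$. This tropical linear space is a pure $m$-dimensional polyhedral complex, invariant under $\R(1,\dots,1)$, with all weights equal to one. Each maximal cell $Q$ is parallel to the span of the indicator vectors of a partition $B=P_1\cup\dots\cup P_m$ (\citealp{speyer}; \citealp[\S4.4]{ms}). As $\sigma(B)=0$, the number
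$$\kappa(Q)=\big|\det\big(\sigma(P_1),\dots,\sigma(P_{m-1}),\pi(v)\big)\big|,\qquad v\in Q,$$
does not depend on $v$. If $D_A=1$ or $\beta=0$, then $C=1$. The remaining cases are as follows.

\begin{prop}\label{prop:constant}
In Theorem~\ref{th:factor}, suppose that $D_A\neq1$ and $\beta\neq0$. Let $u\in\R^m$ be general and $\varepsilon>0$ small. Then $\val_p(C)=\sum_Q\kappa(Q)$, where $Q$ runs over the maximal cells of $\mathcal T_p$ such that $\pi(Q)$ meets the ray $\varepsilon u+\R_{>0}\beta$.
\end{prop}

\begin{proof}
Write $D_A$ as a monomial times $\widetilde D(\prod_ix_i^{b_i})$, where $\widetilde D=\sum_\alpha d_\alpha z^\alpha$ is a Laurent polynomial in $m$ variables. Let $\varphi(\xi)=\min_\alpha(\val_pd_\alpha+\spn{\alpha,\xi})$. The function $r\mapsto\varphi(\varepsilon u+r\beta)$ is concave and piecewise linear. Let $M_\varepsilon$ be the constant term of the linear function with which it agrees for large $r$. Then
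\begin{equation}\label{eq:breaks}
M_\varepsilon-\varphi(\varepsilon u)=\sum_{r>0}r\cdot(\text{drop in slope at }r).
\end{equation}
Since $D_A$ is primitive, $\varphi(0)=0$. As $\varepsilon\to0$, $M_\varepsilon$ tends to the least valuation of a coefficient of $\ini_w(D_A)$, which is $\val_p(C)$. So the left side of (\ref{eq:breaks}) tends to $\val_p(C)$.

The monomial map $x\mapsto\prod x_i^{b_i}$ sends the projectivized kernel of $A$ birationally onto $\{\widetilde D=0\}$ \citep[Chapter~9, Theorem~3.3]{gkz}. By the formula of \citet{st}, extended to valued fields by \citet{bpr}, the weighted corner locus of $\varphi$ is therefore the push-forward under $\pi$ of $\mathcal T_p/\R(1,\dots,1)$. For general $u$ and small $\varepsilon$, the ray meets the corner locus transversally and avoids the images of the non-maximal cells. The set of cells $Q$ whose images it meets is then independent of $\varepsilon$. If $\pi(v)=\varepsilon u+r\beta$ with $v\in Q$, then $Q$ contributes $|\det(\sigma(P_1),\dots,\sigma(P_{m-1}),\beta)|$ to the drop in slope at $r$. Its contribution to (\ref{eq:breaks}) is thus $|\det(\sigma(P_1),\dots,\sigma(P_{m-1}),\pi(v)-\varepsilon u)|$, which tends to $\kappa(Q)$.
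\end{proof}

For instance, if $B=\{1,-2,1\}$ then $\mathcal T_2$ is the line $(0,1,0)+\R(1,1,1)$, with image $-2$. This gives $\val_2(C)=2$ for $\beta<0$ and $\val_2(C)=0$ for $\beta>0$, as it should for $x_2^2-4x_1x_3$.

We close this section with the complexity of the criterion in Theorem~\ref{th:factor}.

\begin{thm}\label{th:np}
Given $A$, $F$ and $j$, it is NP-complete to decide whether $D_{A\sm F}$ is a nontrivial factor of $D_A|_{x_j=0}$, and it is \#P-hard to compute its multiplicity. Both statements remain true when $D_{A\sm F}=x_2^2-4x_1x_3$ and the entries of $A$ are at most $n$ in absolute value.
\end{thm}

\begin{proof}
A positive answer is certified by a flag of $F$ covering $b_j$, together with a certificate that $D_{A\sm F}\neq1$. Unless $A\sm F$ is a point, the latter is a non-splitting flag of corank one in its Gale dual, which must have no zero vector \citep[Theorem~18]{cc}. Both are checked by linear algebra, so the problem is in NP.

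Let $G$ be a simple graph with vertices $1,\dots,N$, where $N\geq1$, and let $0\leq r\leq N$. We construct an instance in which the multiplicity is the number of vertex covers of $G$ with at most $r$ elements. Deciding whether this number is positive is NP-complete \citep{karp}, and computing it is \#P-hard \citep{valiant}.

In the variables $z,s_1,\dots,s_N,\lambda_0,\dots,\lambda_N$, put
\begin{gather*}
f_0=c_0\,t+c_0'z,\qquad f_\ell=c_\ell z+c_\ell's_\ell+c_\ell''s_\ell^2\quad(1\leq\ell\leq N),\\
g_0=c\,z+c'\frac{z^{r+1}}{s_1\cdots s_N}+\sum_{\{\ell,\ell'\}\text{ edge of }G}c_{\ell\ell'}\,s_\ell s_{\ell'},\qquad
g=g_0+\sum_{\ell=0}^N\lambda_\ell f_\ell ,
\end{gather*}
where the coefficients $c,c',c_0,\dots$ lie in $\Omega$ and are algebraically independent over $\C$. Let $A\subset\Z\times\Z\times\Z^{2N+2}$ consist of
$$a_1=(1,0,0),\qquad a_2=(1,1,0),\qquad a_3=(1,2,0),$$
and the points $(1,0,\alpha)$, where $\alpha$ runs over the exponents of $g$. Let $F$ index the latter points, and let $a_j$ correspond to the monomial $\lambda_0$. Then $A$ is homogeneous, generates the lattice, and has entries bounded by $n$. Moreover $D_{A\sm F}=x_2^2-4x_1x_3$.

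The critical points of $g$ in the torus are the solutions of $f_0=\dots=f_N=0$ and
\begin{equation}\label{eq:lagrange}
\lambda_\ell\,s_\ell\frac{\partial f_\ell}{\partial s_\ell}=-s_\ell\frac{\partial g_0}{\partial s_\ell}\quad(1\le \ell\le N),\qquad
c_0'\lambda_0z=-z\frac{\partial g_0}{\partial z}-\sum_{\ell=1}^Nc_\ell\lambda_\ell z .
\end{equation}
The equation $f_0=0$ determines $z$, with $\ord z=1$. For $\ell\geq 1$, $f_\ell$ then has one root $s_\ell$ of order $0$ and one of order $1$. So the solutions $(z,s)$ correspond bijectively to the subsets $U=\{\ell:\ord s_\ell=1\}$ of the vertices. Equations (\ref{eq:lagrange}) then determine the $\lambda_\ell$. These are non-zero, because $(z,s)$ does not depend on the coefficients of $g_0$, while $c'$ occurs in each of $\lambda_1,\dots,\lambda_N$ and $c$ occurs in $\lambda_0$. Thus $g$ has exactly one critical point for each $U$. At a critical point, the values of the terms of $g$ give a linear relation among the exponents $\alpha$ with no zero coefficient. As $a_1,a_2,a_3$ form a circuit, it follows that $A$ is not a pyramid.

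At either root of $f_\ell$, the order of $s_\ell\,\partial f_\ell/\partial s_\ell$ is the least order of a term of $f_\ell$. Also, the two terms of $f_0$ have the same order. So (\ref{eq:lagrange}) shows that all terms of $g$ have positive order as soon as all terms of $g_0$ do. The terms of $g_0$ have orders
$$1,\qquad r+1-|U|,\qquad|U\cap\{\ell,\ell'\}| .$$
They are all positive exactly when $U$ is a vertex cover with at most $r$ elements. By Corollary~\ref{cor:critical}, the number of such covers is $\mu_F(b_j)$, and Theorem~\ref{th:restriction} completes the proof.
\end{proof}

The Cayley decompositions of \citet{fi} are short certificates for the absence of a non-splitting flag of length $m-1$ in $B$ \citep{cd,selyanin}. Theorem~\ref{th:np} shows that, unless ${\rm NP}={\rm coNP}$, there are no such certificates for the absence of a flag covering a given vector.

\section{Dual Defect Varieties and Polar Degrees}\label{sec:defect}

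When $A$ is dual defect, Theorem~\ref{th:restriction} reads $1=1$. In this section we draw two consequences of Theorem~\ref{th:conormal} that are meaningful for any defect. The first is the restriction theorem for dual varieties of arbitrary codimension.

\begin{thm}\label{th:section}
Let $H_j$ be the hyperplane $\{x_j=0\}$. The cycle of the scheme $X_A^*\cap H_j$ is
$$\sum_F\mu_F(b_j)\,[X^*_{A\sm F}\cap H_j],$$
where $F$ runs over the proper subsets of $B$ with $j\in F$ and $\df(A\sm F)=\df(A)$.
\end{thm}

\begin{proof}
Let $Y\subset\C^n$ be the cone over $X_A^*$. As $A$ is not a pyramid, $x_j$ is a non-zero-divisor on $Y$. Pull $Y$ back under the flat map $(x,t)\mapsto(x_1,\dots,tx_j,\dots,x_n)$. On the resulting scheme $tx_j$, and hence $t$, is a non-zero-divisor. So this scheme is the family of $Y$ for the $j$-th unit vector $w$. Its fiber over $t=0$ is the product of the scheme $Y\cap\{x_j=0\}$ with the $x_j$-axis. Theorem~\ref{th:dual} computes the cycle of this fiber. Every $X^*_{A\sm F}$ that occurs is a cone with vertex at the $j$-th coordinate point, so $j\in F$ by biduality. Intersecting with $H_j$ gives the result.
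\end{proof}

Let $h$ and $h'$ be the hyperplane classes of $\CP^{n-1}$ and of its dual. The {\em polar degrees} of $X_A$ are
$$\delta_r(A)=\deg\big(h^r\,h'^{\,n-2-r}\cap[\Con(A)]\big),\qquad 0\le r\le n-2 .$$
They vanish for $r<\df(A)$, and $\delta_{\df(A)}(A)=\deg X_A^*$. \citet{hs}, building on \citet{mt}, express them as signed sums over the faces of $A$. A positive formula for $\deg X_A^*$ is due to \citet{dfs}. We obtain one for every $r$.

\begin{thm}\label{th:polar}
Suppose that $\beta\in\Z^m$ lies in no proper subspace spanned by vectors of $B$. Then, for every $r$,
$$\delta_r(A)=\sum_{|F|=n-r-1}\mu_F(\beta).$$
In particular, $\df(A)+1$ is the least number of vectors whose removal from $B$ leaves a configuration of rank $m$ with a non-splitting complete flag.
\end{thm}

\begin{proof}
Intersection numbers are preserved in the limit, so we may compute $\delta_r(A)$ on the cycle in Theorem~\ref{th:conormal}. If $\mu_F(\beta)>0$, then $F$ has rank $m$, and so $A\sm F$ is linearly independent. Thus $X_{A\sm F}$ is a linear space of dimension $e=n-|F|-1$, with conormal variety $\CP^e\times\CP^{n-2-e}$. This contributes $1$ to $\delta_e$ and $0$ to the other polar degrees, which proves the formula.

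If $\delta_r(A)>0$, the formula provides a set $F$ of rank $m$ and cardinality $n-r-1$ with a non-splitting complete flag. Conversely, given such a flag, we may choose $\beta$ so that the flag covers it, and then $\delta_r(A)>0$.
\end{proof}

For $r=0$ we have $F=B\sm\{b_i\}$ and $\sigma(F)=-b_i$. A non-splitting complete flag of $F$ is then the same as a non-splitting flag $F_1\subset\dots\subset F_{m-1}$ of flats of $B$ with $b_i\notin F_{m-1}$. So Theorem~\ref{th:polar} contains the characterization of \citet[Theorem~18]{cc}: $A$ is dual defect exactly when $B$ has no non-splitting flag of length $m-1$.

\end{document}
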